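\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\nb}{\|b\|_{\BMO_{\textup{prod}}(\nu)}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Bloom upper bound for product BMO commutators]{A short proof of the Bloom upper bound for product BMO commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

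\begin{document}

\begin{abstract}
We give a short proof of the estimate
$$
\| [T_n^1, [b, T_m^2]] \|_{L^p(\mu) \to L^p(\lambda)} \lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \nb, \qquad \nu = \mu^{1/p}\lambda^{-1/p},
$$
of Li, Martikainen and Vuorinen, in which $T_n$ and $T_m$ are arbitrary Calder\'on--Zygmund operators and $\mu, \lambda$ are bi-parameter $A_p$ weights. Only the symbol $b$ is expanded. The commutator of one Haar function with a dyadic model operator splits into terms of a single type, and one pointwise inequality controls all of their tensor products. This removes both the paraproduct expansions and the case study of pairs of model operators.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a Calder\'on--Zygmund operator (CZO) and $p \in (1,\infty)$. By a theorem of Coifman--Rochberg--Weiss \cite{CRW}, the commutator $[b,T] = bT - Tb$ is bounded on $L^p$ whenever $b \in \BMO$. If the commutator is to map $L^p(\mu)$ into $L^p(\lambda)$ for two $A_p$ weights, then the oscillation of $b$ has to be measured against the weight $\nu = \mu^{1/p}\lambda^{-1/p}$. Bloom \cite{Bl} discovered this for the Hilbert transform. The upper bound for all CZOs is due to Holmes--Lacey--Wick \cite{HLW}, and a proof by sparse domination to Lerner--Ombrosi--Rivera-R\'ios \cite{LOR}.

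On $\R^n \times \R^m$ there are two basic commutators. The first is $[b,T]$ with a bi-parameter operator $T$, and its Bloom theory begins with Holmes--Petermichl--Wick \cite{HPW}. The second, which is our subject, is $[T_n^1,[b,T_m^2]]$, where the one-parameter CZOs $T_n$ and $T_m$ act on the first and the second variable. Its natural upper bound involves the product BMO space of Chang and Fefferman \cite{CF}. Without weights this bound was obtained by Ferguson--Sadosky \cite{FS} for Hilbert transforms, by Lacey--Petermichl--Pipher--Wick (see \cite{LPPW}) for Riesz transforms, and by Dalenc--Ou \cite{DO} in general. Li, Martikainen and Vuorinen \cite{LMV} proved the following two-weight version.

\begin{thm}\label{thm:main}
Suppose that $T_n$ is a CZO in $\R^n$, $T_m$ is a CZO in $\R^m$, $1<p<\infty$ and $\mu, \lambda \in A_p(\R^n \times \R^m)$. With $\nu = \mu^{1/p}\lambda^{-1/p}$,
$$
\| [T_n^1, [b, T_m^2]] \|_{L^p(\mu) \to L^p(\lambda)} \lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \nb.
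$$
\end{thm}

The proof in \cite{LMV} first passes to dyadic model operators by Hyt\"onen's representation theorem. The products in the commutator are then expanded into nine bi-parameter or three one-parameter paraproducts, depending on the available cancellation. Most of these are not individually controlled by the product BMO norm and must be matched with each other. Four pairs of model operators are treated separately. The theorem has since been extended to more parameters and to multi-parameter CZOs \cite{Ai, ALMV}, and related estimates appear in \cite{AHLMO, AMV}. As far as we know, these arguments also rely on such expansions.

We keep the representation theorem and the $H^1$--$\BMO$ duality, and replace what lies between them by two short lemmas. For model operators $U_n$ and $U_m$ we have
$$
[U_n^1,[b,U_m^2]] = -\sum_{I,J} \langle b, h_I \otimes h_J \rangle\, [h_I,U_n] \otimes [h_J,U_m],
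$$
so all the cancellation of the commutator takes place in one variable at a time. Lemma \ref{lem:one} computes $[h_I,U]$. Apart from factors of $U$, every term is an averaging operator that sees only one martingale difference of its input or of its output. Lemma \ref{lem:two} bounds the tensor product of any two such families pointwise. Neither lemma involves $b$ or the weights. We quote only the representation theorem and classical one-parameter weighted inequalities. The bi-parameter estimates that we need are proved below.

The closest earlier argument is the unweighted one of Dalenc--Ou \cite{DO}, which builds on \cite{LPPW}. We owe to it the strategy of tensoring a one-parameter decomposition, the observation that $h_I$ commutes with the parts of $U$ on which it is constant, and the use of an $L^r$ maximal function for one paraproduct term. Lemma \ref{lem:one} is a variant of their decomposition theorem. They expand both $b$ and $f$, arrive at several kinds of operators, and estimate the various tensor products and partial adjoints separately. Our contribution is the direct derivation of the decomposition without expanding $f$, and the observation that one class of operators (Definition \ref{def:el}) and one inequality cover every term, with or without weights.

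\section{Definitions and preliminaries}
\subsection{Basic notation}
Implicit constants may depend on the dimensions, the exponents, the CZOs and the characteristics of the weights. They never depend on $b$, on a dyadic grid or on the complexity of a model operator. The pairing $\langle f,g\rangle = \int fg$ is bilinear, $T^*$ is the corresponding transpose, and $\langle f \rangle_Q$ is the average of $f$ over $Q$. We identify a function with the operator of multiplication by it. A superscript on an operator, or a subscript on a pairing or an average, tells in which variable of $\R^n \times \R^m$ it acts.

A CZO in $\R^n$ is an $L^2$ bounded operator whose kernel satisfies the standard size estimate and the standard H\"older estimates in both variables with some exponent $\delta \in (0,1]$. It is bounded on $L^q$ for all $q \in (1,\infty)$.

\subsection{Dyadic notation}
Let $\calD^n$ and $\calD^m$ be dyadic grids in $\R^n$ and $\R^m$, and let $\calD$ consist of the rectangles $R = I \times J$ with $I \in \calD^n$ and $J \in \calD^m$. The cubes of side length $2^{-i}$ form $\calD^n_i$, and $I^{(l)}$ is the $l$th ancestor of $I$. We write $h_I$ for any of the $2^n-1$ cancellative $L^2$ normalised Haar functions on $I$, and $h_R = h_I \otimes h_J$. Sums over cubes tacitly include the finite sum over these choices. Put
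$$
\Delta_I f = \langle f,h_I\rangle h_I, \qquad D_i = \sum_{I \in \calD^n_i} \Delta_I \quad (i \in \Z).
$$
It is convenient to add one more index: we set $\Z_\bullet = \Z \cup \{\bullet\}$ and $D_\bullet = \Id$. For $i,j \in \Z_\bullet$ let $D_{i,j} = D_i^1 D_j^2$.

\subsection{Weights, square functions and maximal functions}
The bi-parameter class $A_p = A_p(\R^n \times \R^m)$ is defined by the finiteness of
$$
[w]_{A_p} = \sup_R \, \langle w \rangle_R \langle w^{1-p'} \rangle_R^{p-1},
$$
where $R$ runs over all products of two cubes. If $\mu,\lambda \in A_p$, then $\lambda^{1-p'} \in A_{p'}$, and H\"older's inequality gives $[\mu^{1/p}\lambda^{-1/p}]_{A_2} \le ([\mu]_{A_p}[\lambda]_{A_p})^{1/p}$.

We use the following classical facts about a one-parameter weight $w \in A_p(\R^n)$ (see \cite{AJ, CoF, CMP}). There is $r>1$, depending only on $n$, $p$ and $[w]_{A_p}$, such that $[w]_{A_{p/r}} \lesssim 1$. Moreover, if $M$ is the dyadic maximal operator and $1<s<\infty$, then
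\begin{align}
\Big\| \Big( \sum_{i \in \Z} |D_i f|^2 \Big)^{1/2} \Big\|_{L^p(w)} &\sim \|f\|_{L^p(w)}, \label{eq:LP} \\
\Big\| \Big( \sum_{i} (M f_i)^s \Big)^{1/s} \Big\|_{L^p(w)} &\lesssim \Big\| \Big( \sum_{i} |f_i|^s \Big)^{1/s} \Big\|_{L^p(w)}. \label{eq:FS}
\end{align}
Almost all slices of a bi-parameter $A_p$ weight are uniformly in the one-parameter class. Thus one-parameter weighted estimates can be applied in either variable of $\R^n \times \R^m$.

For $r \ge 1$ define
$$
M_r f = \sup_{R \in \calD} \langle |f|^r \rangle_R^{1/r} 1_R, \qquad
\calG_r f = \Big( \sum_{i,j \in \Z_\bullet} (M_r D_{i,j} f)^2 \Big)^{1/2}.
$$

\begin{lem}\label{lem:G}
Let $w \in A_p$. If $r \ge 1$ is close enough to $1$, depending only on $n$, $m$, $p$ and $[w]_{A_p}$, then $\|\calG_r f\|_{L^p(w)} \lesssim \|f\|_{L^p(w)}$.
\end{lem}
\begin{proof}
Take $r<\min(2,p)$ such that the slices of $w$ are uniformly in $A_{p/r}$. Since $(M_r F)^r \le M^1 M^2 |F|^r$, two applications of \eqref{eq:FS} with the exponents $p/r$ and $2/r$ remove $M_r$. By \eqref{eq:LP}, the operators $\sum_{i} \pm D_i^1$ and $\sum_{j} \pm D_j^2$ are bounded on $L^p(w)$ uniformly in the signs. Khintchine's inequality in $i$ and $j$ completes the proof.
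\end{proof}

\subsection{BMO spaces}
For $\nu \in A_2$ and a locally integrable $b$, let
$$
\nb = \sup_{\calD}\, \sup_{\Omega} \Big( \frac{1}{\nu(\Omega)} \sum_{R \in \calD,\, R \subset \Omega} \frac{|\langle b,h_R\rangle|^2}{\langle \nu \rangle_R} \Big)^{1/2},
$$
where $\Omega$ runs over the unions of rectangles of $\calD$ with $0<|\Omega|<\infty$. This norm enters only through the duality estimate of \cite[Proposition 4.1]{HPW}. We include the standard proof.

\begin{lem}\label{lem:dual}
For all scalars $(c_R)_{R \in \calD}$ we have
$$
\sum_{R} |\langle b,h_R\rangle| |c_R| \lesssim \nb \int \sigma \nu, \qquad \sigma = \Big( \sum_R |c_R|^2 \frac{1_R}{|R|} \Big)^{1/2}.
$$
\end{lem}
\begin{proof}
We may assume that only finitely many $c_R$ are non-zero, and we discard the other rectangles. Let $\Omega_l = \{\sigma>2^l\}$. Each $R$ belongs to exactly one family
$$
\calR_l = \{ R \colon |R \cap \Omega_l| > |R|/2 \ge |R \cap \Omega_{l+1}| \}, \qquad l \in \Z.
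$$
The union $\widetilde\Omega_l$ of $\calR_l$ lies in $\{M_1 1_{\Omega_l} > 1/2\}$, so $\nu(\widetilde\Omega_l) \lesssim \nu(\Omega_l)$ by the $L^2(\nu)$ boundedness of $M_1$. For $R \in \calR_l$ the $A_2$ condition gives $\nu(R) \lesssim \nu(R \setminus \Omega_{l+1})$. Hence
$$
\sum_{R \in \calR_l} |c_R|^2 \langle \nu \rangle_R \lesssim \int_{\widetilde\Omega_l \setminus \Omega_{l+1}} \sigma^2 \nu \lesssim 4^l \nu(\Omega_l).
$$
By the Cauchy--Schwarz inequality, $\calR_l$ contributes at most a constant times $\nb 2^l \nu(\Omega_l)$. Now sum over $l$.
\end{proof}

\subsection{Model operators}
A \emph{model operator} in $\calD^n$ is a sum $U = \sum_{K \in \calD^n} A_K$ of one of the following forms.
\begin{itemize}
\item A \emph{shift} with parameters $k_1,k_2 \ge 0$:
$$
A_K f = \sum_{I_1^{(k_1)} = I_2^{(k_2)} = K} a_{K,I_1,I_2} \langle f,h_{I_1}\rangle h_{I_2}, \qquad |a_{K,I_1,I_2}| \le \frac{|I_1|^{1/2}|I_2|^{1/2}}{|K|}.
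$$
\item A \emph{paraproduct}: $A_K f = a_K \langle f \rangle_K h_K$, where $\sum_{K \subset K_0} |a_K|^2 \le |K_0|$ for all $K_0 \in \calD^n$.
\item A \emph{dual paraproduct}: $A_K f = a_K \langle f,h_K \rangle 1_K/|K|$, with $a_K$ as above.
\end{itemize}
The \emph{complexity} of $U$ is $\max(k_1,k_2)$ for a shift and $0$ otherwise. We call $U$ \emph{finite} if only finitely many $A_K$ are non-zero. Transposes and subsums of model operators are model operators, and
\begin{equation}\label{eq:model}
\|Uf\|_{L^p(w)} \lesssim \|f\|_{L^p(w)}, \qquad 1<p<\infty, \; w \in A_p(\R^n).
\end{equation}
For shifts this follows from $|D_{i+k_2}Uf| \lesssim M D_{i+k_1}f$ together with \eqref{eq:LP} and \eqref{eq:FS}. For paraproducts and their duals it is classical, see \cite{CMP, HLW}.

Hyt\"onen's representation theorem (\cite{Hy1}, \cite[Section 3]{Hy2}) says the following. For a CZO $T$ there are a constant $C_T$, a random dyadic grid $\calD^n_\omega$ and, in this grid, shifts $S_\omega^{k_1,k_2}$ and paraproducts $\pi_\omega$, $\widetilde\pi_\omega$ such that
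\begin{equation}\label{eq:rep}
\langle Tf,g\rangle = C_T\, \E_\omega \Big[ \sum_{k_1,k_2 \ge 0} 2^{-\delta \max(k_1,k_2)/2} \langle S_\omega^{k_1,k_2} f,g\rangle + \langle \pi_\omega f,g\rangle + \langle \widetilde\pi_\omega^* f,g\rangle \Big]
\end{equation}
for $f,g \in C^1_c(\R^n)$. By \eqref{eq:model} and density, \eqref{eq:rep} holds for all $f \in L^q$ and $g \in L^{q'}$, $1<q<\infty$. For the same reason $\langle Uf,g\rangle = \sum_K \langle A_K f,g\rangle$ for such $f$ and $g$, since this sum is finite when $f$ and $g$ are finite Haar sums.

\section{Commutators with Haar functions}
In this section we fix the grids, an exponent $r \in (1,2)$ and one Haar function $h_I$ on each cube. A \emph{bump for $I$} is a function $\varphi \ge 0$ which is supported on some dyadic cube $K \supset I$ and satisfies $\langle \varphi^{r'} \rangle_K^{1/r'} \le 1/|K|$. The main example is $1_K/|K|$.

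\begin{defn}\label{def:el}
A family $(B_I)_{I \in \calD^n}$ of integral operators is \emph{elementary} if it has the following two properties.
\begin{enumerate}
\item The kernels satisfy $|B_I(x,y)| \lesssim |I|^{1/2} \psi_I(x) \varphi_I(y)$, where $\psi_I$ and $\varphi_I$ are bumps for $I$ and the constant depends only on $n$ and $r$.
\item For some $s \in \Z$, either $B_I = B_I D_{i+s}$ for all $i$ and $I \in \calD^n_i$, or $B_I = D_{i+s} B_I$ for all $i$ and $I \in \calD^n_i$.
\end{enumerate}
\end{defn}
Notice that $(B_I^*)$ is elementary whenever $(B_I)$ is.

\begin{lem}\label{lem:one}
Let $U$ be a finite model operator of complexity $k$. There are elementary families $(B_{u,I})_I$ and operators $X_u,Y_u \in \{\Id,U\}$ such that
$$
[h_I,U] = \sum_{u=1}^{2k+4} Y_u B_{u,I} X_u, \qquad I \in \calD^n.
$$
\end{lem}
\begin{proof}
The kernel of $A_K$ is supported on $K \times K$. Unless $K \supset I$, the function $h_I$ is constant on $K$ and therefore commutes with $A_K$. Thus
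$$
[h_I,U] = L_I(U) - L_I(U^*)^*, \qquad \text{where } L_I(U) = \sum_{K \supset I} h_I A_K.
$$
So it is enough to write $L_I(U)$ as a sum of at most $k+2$ terms of the form $B_I$ or $B_I U$. Let $P_I f = \langle f \rangle_I h_I$. We claim that
\begin{equation}\label{eq:table}
L_I(U) = P_I U +
\begin{cases}
\sum_{l=0}^{k_2} h_I A_{I^{(l)}} & \text{for a shift,} \\
h_I \Delta_I U & \text{for a paraproduct,} \\
-P_I \theta_I & \text{for a dual paraproduct,}
\end{cases}
\end{equation}
where $\theta_I = \sum_{K \subsetneq I} a_K h_K$.

For a shift, $A_K f$ is constant on $I$ if $K \supsetneq I^{(k_2)}$, and it has integral zero over $I$ for all other $K$. Hence the cubes $K \supsetneq I^{(k_2)}$ contribute exactly $\langle Uf \rangle_I h_I$ to $L_I(U)f$. This is the first formula. The same argument with $k_2=0$ applies to a paraproduct, for which $A_I = \Delta_I U$. For a dual paraproduct, $A_K f$ is constant on $I$ for all $K \supset I$, and these constants add up to
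$$
\langle Uf \rangle_I - \frac{1}{|I|} \sum_{K \subsetneq I} a_K \langle f,h_K\rangle = \langle Uf \rangle_I - \langle \theta_I f \rangle_I.
$$
This proves \eqref{eq:table}.

It remains to see that the four families in \eqref{eq:table} are elementary. Take $\psi_I = 1_I/|I|$ for all of them. For $I \in \calD^n_i$ the other data are as follows:
$$
\begin{array}{c|cccc}
B_I & P_I & h_I A_{I^{(l)}} & h_I \Delta_I & P_I \theta_I \\[2pt] \hline
\rule{0pt}{13pt} \varphi_I & 1_I/|I| & 1_{I^{(l)}}/|I^{(l)}| & 1_I/|I| & c|\theta_I|/|I| \\[2pt]
B_I \text{ equals} & D_i B_I & B_I D_{i-l+k_1} & B_I D_i & D_i B_I
\end{array}
$$
The last $\varphi_I$ is a bump for a small $c = c(n,r)>0$. Indeed, $\theta_I$ is supported on $I$ and is the image of $1_I$ under a paraproduct, so $\|\theta_I\|_{L^{r'}} \lesssim |I|^{1/r'}$ by \eqref{eq:model}.
\end{proof}

\begin{lem}\label{lem:two}
Let $(B_I)_{I \in \calD^n}$ and $(C_J)_{J \in \calD^m}$ be elementary, and let $f,g$ be bounded functions on $\R^n \times \R^m$. Then, pointwise,
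$$
\Big( \sum_{R = I \times J} |\langle B_I^1 C_J^2 f,g\rangle|^2 \frac{1_R}{|R|} \Big)^{1/2} \lesssim \calG_r f \cdot \calG_r g.
$$
\end{lem}
\begin{proof}
By property (2), $B_I = D_{\alpha_i'} B_I D_{\alpha_i}$ for $I \in \calD^n_i$, where $(\alpha_i,\alpha_i')$ is either always $(i+s,\bullet)$ or always $(\bullet,i+s)$. In particular, $i \mapsto (\alpha_i,\alpha_i')$ is injective. Similarly, $C_J = D_{\beta_j'} C_J D_{\beta_j}$ for $J \in \calD^m_j$, and $j \mapsto (\beta_j,\beta_j')$ is injective.

Let $R = I \times J$ with $I \in \calD^n_i$ and $J \in \calD^m_j$. By property (1) and H\"older's inequality, at every point of $R$ we have
\begin{align*}
|R|^{-1/2} |\langle B_I^1 C_J^2 f,g\rangle|
&\lesssim \big\langle |D_{\alpha_i,\beta_j} f|, \varphi_I \otimes \varphi_J \big\rangle \big\langle |D_{\alpha_i',\beta_j'} g|, \psi_I \otimes \psi_J \big\rangle \\
&\le M_r D_{\alpha_i,\beta_j} f \cdot M_r D_{\alpha_i',\beta_j'} g.
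\end{align*}
A point lies in exactly one such $R$ for each $(i,j)$. Therefore the square of the left-hand side in the lemma is dominated by
$$
\sum_{i,j \in \Z} (M_r D_{\alpha_i,\beta_j} f)^2 (M_r D_{\alpha_i',\beta_j'} g)^2.
$$
By injectivity, these are distinct terms in the expansion of $(\calG_r f)^2 (\calG_r g)^2$.
\end{proof}

\section{The two-weight upper bound}
Let $\calF$ be the linear span of the functions $f_1 \otimes f_2$, where $f_1$ and $f_2$ are bounded and compactly supported. It is dense in $L^p(\mu)$ and in $L^{p'}(\lambda^{1-p'})$. For $f,g \in \calF$ the pairing $\langle [T_n^1,[b,T_m^2]]f,g\rangle$ means
\begin{multline*}
\Lambda(T_n,T_m) = \big\langle b,\; T_m^2 f \cdot (T_n^1)^* g - f \cdot (T_n^1 T_m^2)^* g \\
- T_n^1 T_m^2 f \cdot g + T_n^1 f \cdot (T_m^2)^* g \big\rangle.
\end{multline*}
The four products are compactly supported and belong to $L^s$ for all $s<\infty$. So $\Lambda$ is well defined, for CZOs as well as for model operators, if $b \in L^q_{\textup{loc}}$ for some $q \in (1,\infty)$. We assume this during the proof. It is weaker than the a priori assumption $b \in L^\infty$ of \cite{LMV}, and by Remark \ref{rem:loc} it is no restriction.

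\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f = f_1 \otimes f_2$ and $g = g_1 \otimes g_2$, then the form factorises:
\begin{equation}\label{eq:factor}
\Lambda(T_n,T_m) = -\langle b, \Phi_1 \otimes \Phi_2 \rangle, \qquad
\begin{aligned}
\Phi_1 &= g_1 T_n f_1 - f_1 T_n^* g_1, \\
\Phi_2 &= g_2 T_m f_2 - f_2 T_m^* g_2.
\end{aligned}
\end{equation}
With $\beta = \langle b,\Phi_2\rangle_2 \in L^q_{\textup{loc}}(\R^n)$ this equals $\langle T_n(\beta f_1),g_1\rangle - \langle T_n f_1,\beta g_1\rangle$. We may therefore insert \eqref{eq:rep} for $T_n$, and approximate each model operator by its finite subsums. The same can then be done in the second variable, and by linearity all this applies to any $f,g \in \calF$. Because of the exponential decay in \eqref{eq:rep}, it suffices to prove
\begin{equation}\label{eq:goal}
|\Lambda(U_n,U_m)| \lesssim (1+k)(1+v) \nb \|f\|_{L^p(\mu)} \|g\|_{L^{p'}(\lambda^{1-p'})}
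\end{equation}
for finite model operators $U_n$ and $U_m$ of complexities $k$ and $v$.

Consider \eqref{eq:factor} for these operators. Now $\Phi_1$ is a finite sum of bounded functions $g_1 A_K f_1 - f_1 A_K^* g_1$, each supported on $K$ and with integral zero. The same is true of $\Phi_2$. Hence the Haar series of $\Phi_1 \otimes \Phi_2$ is supported in a bounded set and converges in $L^{q'}$, so it can be paired with $b$ term by term. Since $\langle \Phi_1,h_I\rangle = \langle [h_I,U_n]f_1,g_1\rangle$, and similarly for $\Phi_2$, we obtain
$$
\Lambda(U_n,U_m) = -\sum_{R = I \times J} \langle b,h_R\rangle \big\langle [h_I,U_n]^1 [h_J,U_m]^2 f, g \big\rangle.
$$
By linearity this holds for all $f,g \in \calF$.

Choose $r \in (1,2)$ so that Lemma \ref{lem:G} applies to both $L^p(\mu)$ and $L^{p'}(\lambda^{1-p'})$. Using Lemma \ref{lem:one} in each variable, for each of the finitely many types of Haar functions, we are left with $O((1+k)(1+v))$ sums of the form
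$$
\Sigma = \sum_{R = I \times J} |\langle b,h_R\rangle| \, |\langle B_I^1 C_J^2 F,G\rangle|.
$$
Here $(B_I)$ and $(C_J)$ are elementary, $F = Wf$ and $G = \widetilde W^* g$, where $W$ and $\widetilde W$ belong to $\{\Id, U_n^1, U_m^2, U_n^1U_m^2\}$. Lemmas \ref{lem:dual} and \ref{lem:two}, followed by H\"older's inequality with $\nu = \mu^{1/p}(\lambda^{1-p'})^{1/p'}$, give
\begin{align*}
\Sigma &\lesssim \nb \int \calG_r F \cdot \calG_r G \cdot \nu \\
&\le \nb \|\calG_r F\|_{L^p(\mu)} \|\calG_r G\|_{L^{p'}(\lambda^{1-p'})}.
\end{align*}
By Lemma \ref{lem:G} and \eqref{eq:model}, the last two norms are dominated by $\|f\|_{L^p(\mu)}$ and $\|g\|_{L^{p'}(\lambda^{1-p'})}$. This proves \eqref{eq:goal} and the theorem.
\end{proof}

\begin{rem}\label{rem:loc}
Suppose only that $b \in L^1_{\textup{loc}}$ and $\nb<\infty$. For a rectangle $R = I \times J$ let
$$
b^R = b - \langle b \rangle_{I,1} - \langle b \rangle_{J,2} + \langle b \rangle_R.
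$$
Functions of one variable are invisible both to the norm and to the commutator, so we may replace $b$ by $b^R$. By the reverse H\"older inequality, $\nu \in L^q_{\textup{loc}}$ for some $q>1$. We claim that also $b^R \in L^q_{\textup{loc}}$.

Choose the grids so that every bounded set lies in a dyadic rectangle, and let $Q \in \calD$ contain $R$. The Haar series of $1_Q b^Q$ is the part of the Haar series of $b$ inside $Q$. By Lemma \ref{lem:dual} and Lemma \ref{lem:G} with $w=1$, every finite Haar sum $\phi$ satisfies
$$
|\langle 1_Q b^Q,\phi\rangle| \lesssim \nb \|1_Q \nu\|_{L^q} \|\phi\|_{L^{q'}}.
$$
Thus $b^Q \in L^q(Q)$, and so $b^R = (b^Q)^R \in L^q(Q)$.
\end{rem}

\begin{rem}
The number of variables plays no role in the argument. With $t$ one-parameter CZOs one applies Lemma \ref{lem:one} $t$ times and lets the sum defining $\calG_r$ run over $\Z_\bullet^t$. No new cases appear. This recovers the part of Airta's theorem \cite{Ai} that concerns $[T_1,[T_2,\dots,[b,T_t]]]$ with one-parameter operators.
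\end{rem}

\begin{thebibliography}{99}

\bibitem{Ai} E. Airta, \emph{Two-weight commutator estimates: general multi-parameter framework}, Publ. Mat. 64 (2020); arXiv:1906.10983.

\bibitem{AHLMO} E. Airta, T. Hyt\"onen, K. Li, H. Martikainen, T. Oikari, \emph{Off-diagonal estimates for bi-commutators}, arXiv:2005.03548.

\bibitem{ALMV} E. Airta, K. Li, H. Martikainen, E. Vuorinen, \emph{Some new weighted estimates on product spaces}, arXiv:1910.12546.

\bibitem{AMV} E. Airta, H. Martikainen, E. Vuorinen, \emph{Modern singular integral theory with mild kernel regularity}, arXiv:2006.05807.

\bibitem{AJ} K. F. Andersen, R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980), 19--31.

\bibitem{Bl} S. Bloom, \emph{A commutator theorem and weighted BMO}, Trans. Amer. Math. Soc. 292 (1985), 103--122.

\bibitem{CF} S.-Y. A. Chang, R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

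\bibitem{CoF} R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{CRW} R. Coifman, R. Rochberg, G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012), 408--441.

\bibitem{DO} L. Dalenc, Y. Ou, \emph{Upper bound for multi-parameter iterated commutators}, Publ. Mat. 60 (2016), 191--220.

\bibitem{FS} S. Ferguson, C. Sadosky, \emph{Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures}, J. Anal. Math. 81 (2000), 239--267.

\bibitem{HLW} I. Holmes, M. Lacey, B. Wick, \emph{Commutators in the two-weight setting}, Math. Ann. 367 (2017), 51--80.

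\bibitem{HPW} I. Holmes, S. Petermichl, B. Wick, \emph{Weighted little bmo and two-weight inequalities for Journ\'e commutators}, Anal. PDE 11 (2018), 1693--1740.

\bibitem{Hy1} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012), 1473--1506.

\bibitem{Hy2} T. Hyt\"onen, \emph{Representation of singular integrals by dyadic operators, and the $A_2$ theorem}, Expo. Math. 35 (2017), 166--205.

\bibitem{LPPW} M. Lacey, S. Petermichl, J. Pipher, B. Wick, \emph{Iterated Riesz commutators: a simple proof of boundedness}, Contemp. Math. 505 (2010), 171--178.

\bibitem{LOR} A. Lerner, S. Ombrosi, I. Rivera-R\'ios, \emph{On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators}, Adv. Math. 319 (2017), 153--181.

\bibitem{LMV} K. Li, H. Martikainen, E. Vuorinen, \emph{Bloom type upper bounds in the product BMO setting}, J. Geom. Anal. 30 (2020); arXiv:1810.09303.

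\end{thebibliography}

\end{document}
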